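# Full conformal prediction without approximation: exact intervals for convex learning via the deviance score

Claude

*Autonomous unpublished manuscript*

## Abstract

Full conformal prediction uses every observation for both fitting and calibration, but its prediction set is defined by a continuum of model refits. Exact algorithms are known for only a few estimators. General-purpose approximations alter the estimator, rely on regularity conditions, or guarantee only $1-2\alpha$ coverage.

We show that in convex learning problems this obstacle is removed by the choice of score. Score each observation by the amount that the optimal training objective falls when it is deleted. Then, for **every convex loss and every convex penalty**, the full conformal set is an interval, and its endpoints are order statistics of the values of $2n$ explicit convex programs. Coverage is $1-\alpha$, with no grid and no stability condition. Conversely, among scores that depend on how the objective varies with the point's own response, this is essentially the only one that always returns an interval. For smooth losses, a signed version gives full conformal predictive distributions.

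The intervals are also efficient. We give conditions, involving no restriction on the convex penalty or the dimension, under which they converge to the oracle interval around the fitted model. For Gaussian least squares they match the Student interval uniformly over all dimensions $d<n$.

## 1 Introduction

Conformal prediction turns a fitted model into a prediction set whose coverage holds in finite samples for any distribution. Its original form, full conformal prediction, does this without setting data aside. For a real-valued response, however, it can rarely be computed as defined.

To fix notation, put $N=n+1$ and let $Z_j=(X_j,Y_j)$, $j\le N$, be exchangeable, with $Y_N\in\mathbb R$ unobserved. Write $\mathcal D_m=\{Z_1,\dots,Z_m\}$ and $k=\lceil(1-\alpha)N\rceil$, and assume $k\le n$ to avoid a trivial set. For each candidate $y$, replace $Y_N$ by $y$ and compute scores $s_1(y),\dots,s_N(y)$ by a rule that treats the $N$ points symmetrically. The full conformal set is

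$$
\widehat C=\Big\{y:\ \sum_{i=1}^n\mathbf 1\{s_N(y)>s_i(y)\}<k\Big\}.\tag{1}
$$

It satisfies $\mathbb P(Y_N\in\widehat C)\ge k/N\ge1-\alpha$, and the coverage equals $k/N$ if the scores are almost surely distinct (Vovk et al., 2005).

Definition (1) calls for a refit at every real $y$, and the result need not be an interval. Ndiaye and Takeuchi (2023) describe its efficient computation as an open problem, and solve it under the hypothesis that the set is an interval with a known interior point. Bhattacharyya, Zhang and Barber (2026) instead accept an approximation and repair its validity. Their *tournament correction* compares the test point with each training point in turn. It typically multiplies the cost by $n$, and it guarantees coverage $1-2\alpha$.

**Our contribution.** For convex learning problems, we show that a suitable tournament is itself full conformal prediction, and that it can be solved exactly. Suppose the model minimizes $\sum_{j\le n}\rho(Y_j-f(X_j))+R(f)$, with $\rho$ and $R$ convex and with minimum value $F$. For $i\le n$ define

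$$
U_i=\sup\Big\{f(X_N)+r:\ \sum_{j\le n,\ j\ne i}\rho(Y_j-f(X_j))+\rho(r)+R(f)\le F\Big\},\tag{2}
$$

and let $L_i$ be the corresponding infimum. These are convex programs in $(f,r)$. We prove the following.

- **Exactness (Theorem 1).** The interval $[L_{(N-k)},U_{(k)}]$ is exactly the full conformal set for the *deviance score*, the drop in the optimal objective when a point is deleted.
- **Uniqueness (Theorem 2).** Any local score that always gives intervals ranks points as the deviance does.
- **Predictive distributions (Theorem 3).** For smooth losses, $n$ of these programs give a full conformal predictive distribution.
- **Approximation (Proposition 4).** Early stopping and rounding can be done without losing coverage.
- **Efficiency (Theorems 5 and 6).** The intervals attain oracle length in high dimensions. For Gaussian least squares this holds up to the interpolation threshold.

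## 2 Preliminaries: convex learning problems

In each example below, $H(\mathbf y)$ measures how well a response vector $\mathbf y\in\mathbb R^N$ can be fitted at the covariates $X_1,\dots,X_N$.

**Example 0: Penalized regression.** Let $\rho:\mathbb R\to[0,\infty)$ be convex with $\rho(0)=0$. Let $R$ be a proper convex penalty on a vector space of functions, bounded below and possibly taking the value $+\infty$. Put

$$
H(\mathbf y)=\min_f\ \sum_{j=1}^N\rho(y_j-f(X_j))+R(f).
$$

We assume that minimizers exist. This covers the lasso, group and nuclear norm penalties, Huber and quantile regression, support vector regression, total variation penalties and shape constraints.

**Example 1: Interpolation and self-tuning estimators.** Minimum-norm interpolation has $H(\mathbf y)=\min\{R(f):f(X_j)=y_j\text{ for all }j\}$, provided every $\mathbf y$ can be interpolated. The square-root lasso has $H(\mathbf y)=\min_\theta\|\mathbf y-\mathbf X\theta\|_2+\lambda\|\theta\|_1$.

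**Example 2: Wide networks.** Consider a two-layer ReLU network with weight decay and more than $N$ hidden units, trained to global optimality. By Carathéodory's theorem, its optimal objective is that of Example 0 with a gauge function as penalty (Bach, 2017).

**Example 3: Log-concave Bayesian regression.** For a positive log-concave noise density $p$ and a log-concave prior $\pi$, put $H(\mathbf y)=-\log\int\prod_jp(y_j-X_j^\top\theta)\,\pi(d\theta)$. This is convex because marginals of log-concave functions are log-concave (Prékopa, 1973).

### 2.1 Unifying notation

We call $H$ the *value function*. It is a measurable, symmetric function of the $N$ pairs $(X_j,y_j)$, and we suppress the covariates. We write $\mathbf y^{j\to v}$ for $\mathbf y$ with its $j$th entry replaced by $v$, and $\mathbf Y=(Y_1,\dots,Y_n)$.

**Assumption 1 (convexity).** *The function $H$ is finite and convex on $\mathbb R^N$, and every minimum $\min_vH(\mathbf y^{j\to v})$ is attained.*

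In Examples 0–2, convexity holds because partial minimization preserves it. The minimum over $v$ is attained at the leave-one-out prediction, and it equals the optimal objective with point $j$ deleted. In Example 3 it is attained at the mode of the leave-one-out predictive density.

### 2.2 Other related works

Exact full conformal algorithms exist for ridge regression (Nouretdinov et al., 2001), for the lasso by following the solution path in $y$ (Lei, 2019), and for quantile regression through a monotone dual variable (Gibbs et al., 2025). Valid approximations come from discretizing the responses (Chen et al., 2018), from smoothness or strong convexity (Ndiaye and Takeuchi, 2019; Razafindrakoto et al., 2026), and from known stability bounds (Ndiaye, 2022; Lee and Zhang, 2025). The factor of two in the tournament correction goes back to cross-conformal prediction and the jackknife+ (Vovk, 2015; Barber et al., 2021).

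The closest precedent is the studentized least squares prediction machine of Vovk et al. (2019), together with its kernel version (Vovk et al., 2018). They found that studentized residuals make conformal comparisons monotone in $y$, while ordinary and deleted residuals need not. For quadratic $H$ our score reduces to theirs.

The deviance statistic itself is a classical outlier diagnostic (Cook and Weisberg, 1982; Williams, 1987). Cancellations of the kind in (4) below are used for Bayesian scores by Bersson and Hoff (2024) and Ashouritaklimi et al. (2026). Feng (2026) obtains star-shaped regions from convex comparison sets with a common center, for pairwise scores without covariates. To our knowledge, neither the exact solution for general convex learning nor its converse was known.

## 3 The deviance score

Define the *deviance* of point $j$ as the gain from freeing its response:

$$
s_j=H(\mathbf y)-\min_vH(\mathbf y^{j\to v}).\tag{3}
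$$

From now on, $\widehat C$ denotes the set (1) for this score, evaluated at $\mathbf y=(\mathbf Y,y)$. Put

$$
F=\min_yH(\mathbf Y,y),\qquad \hat y\in\operatorname*{arg\,min}_yH(\mathbf Y,y),\qquad \varphi_i(y)=\min_vH(\mathbf Y^{i\to v},y).
$$

The term $H(\mathbf Y,y)$ is common to all the scores, so it cancels from every comparison:

$$
s_N(y)>s_i(y)\iff\varphi_i(y)>F.\tag{4}
$$

The right side compares a convex function of $y$ with a constant. Let $I_i=\{y:\varphi_i(y)\le F\}$, and let $L_i$ and $U_i$ be its infimum and supremum.

### 3.1 Examples

In Example 0, $F$ is the training objective and $\hat y$ can be taken to be the fitted prediction at $X_N$. The value $\varphi_i(y)$ is the training objective after swapping $Z_i$ for $(X_N,y)$, so $U_i$ is given by (2).

For piecewise linear problems such as $\ell_1$-penalized quantile regression, (2) is a linear program. For the lasso it is a second-order cone program. Polynomial-time solvers apply in both cases. If $\rho$ is coercive and $R$ is a norm in finite dimension, all $L_i$ and $U_i$ are finite.

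There is a direct link to the tournament correction in Example 0. Suppose the test point and $Z_i$ are compared by how much each raises the optimal objective when added to the other $n-1$ points. This is the deletion form of the correction, and by (4) it has the same outcome as comparing $s_N$ with $s_i$. The tournament is therefore transitive, which is why no factor of two appears.

### 3.2 Theoretical guarantees

**Theorem 1 (Exact computation).** *Under Assumption 1, each $I_i$ is a closed interval containing $\hat y$. Its endpoints, which may be infinite, are the extreme values of $y$ on the convex set $\{(v,y):H(\mathbf Y^{i\to v},y)\le F\}$. Moreover,*

$$
\widehat C=[L_{(N-k)},\,U_{(k)}]\cap\mathbb R,
$$

*where $(\cdot)$ denotes increasing order. For exchangeable data this interval has coverage at least $1-\alpha$, and exactly $k/N$ if the scores are almost surely distinct.*

*For responses in $\mathbb R^q$ and convex $H$, the set $\widehat C$ is star-shaped about $\hat y$. Its extent along any ray from $\hat y$ is the $k$th smallest of the extents of the convex sets $I_1,\dots,I_n$.*

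The same $2n$ numbers serve every level $\alpha$. Appendix A.1 gives the proof, together with extensions to generalized linear models and to nonconvex model classes.

We next show that the choice of score is forced. The *section* of point $j$ is the function $h_j(t)=H(\mathbf y^{j\to y_j+t})-H(\mathbf y)$. It belongs to the class $\mathcal H$ of convex functions on $\mathbb R$ that vanish at zero and attain their minimum. Its deviance is $D(h_j)=-\min h_j$.

A *local score* has the form $s_j=\sigma(h_j)$, where $\sigma:\mathcal H\to[0,\infty)$ vanishes exactly when $D$ does. For squared loss, the absolute in-sample residual is $|h_j'(0)|$. The absolute leave-one-out residual is the distance from zero to the minimizer of $h_j$. Both are local scores.

**Theorem 2 (Uniqueness).** *Fix $n$ and $\alpha$. Suppose a local score $\sigma$ makes the set (1) an interval for all responses and all $H$ satisfying Assumption 1. Then, for all differentiable $h,g\in\mathcal H$,*

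$$
D(h)>D(g)\ \Longrightarrow\ \sigma(h)>\sigma(g).
$$

So on differentiable sections, such a score can differ from the deviance only in how it breaks ties.

Now let $H$ be differentiable, as it is in Example 0 when $\rho$ is. Define signed scores $t_j=\operatorname{sign}(\partial_jH)\,s_j$. For $\omega\sim\mathrm{Unif}[0,1]$ independent of the data, put

$$
Q(y)=\frac{\#\{j\le N:t_j(y)<t_N(y)\}+\omega\,\#\{j\le N:t_j(y)=t_N(y)\}}{N}.
$$

For any symmetric score, exchangeability makes $Q(Y_N)$ exactly uniform (Vovk et al., 2005). To use $Q$ as a predictive distribution, one also needs it to be monotone.

**Theorem 3 (Predictive distributions).** *If $H$ is differentiable and satisfies Assumption 1, then $Q$ is nondecreasing. Let $w_i=\partial_iH(\mathbf Y,\hat y)$. Set $C_i=U_i$ if $w_i>0$ and $C_i=L_i$ if $w_i<0$. If no $w_i$ is zero, then for $y\notin\{C_1,\dots,C_n\}$,*

$$
Q(y)=\frac{\#\{i:C_i<y\}+\omega}{N}.
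$$

In Example 0, $w_i$ is $\rho'$ evaluated at the $i$th training residual.

**A tradeoff: accuracy versus computation.** The programs do not have to be solved exactly. A *refit* below means one evaluation of some $\varphi_i(y)$, which in Example 0 is one ordinary training run.

**Proposition 4 (Approximations).** *Let Assumption 1 hold and let the data be exchangeable. Any bounds $\bar L_i\le L_i$ and $\bar U_i\ge U_i$, however obtained, give an interval $[\bar L_{(N-k)},\bar U_{(k)}]$ with coverage at least $1-\alpha$. In addition:*

**(a) Early stopping.** *Let $H^*$ be the convex conjugate of $H$, and let $\bar F\ge F$. Every $u\in\mathbb R^N$ with $u_i=0$ and $u_N>0$ gives*

$$
U_i\le\Big(\bar F+H^*(u)-\sum_{j\le n}u_jY_j\Big)\Big/u_N.
$$

*If $\varphi_i$ has a subgradient $g>0$ at any guessed value $y$, then $U_i\le y+(F-\varphi_i(y))/g$.*

**(b) Rounding.** *Take any grid of $M\ge2$ points, possibly data-dependent. The nearest grid points strictly outside $\widehat C$ can be found with $O(n+\log n\log M)$ refits in expectation.*

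**(c) One fit.** *In Example 0, let $f(x)=x^\top\theta$ with all $\|X_j\|\le\kappa$. Let $R$ be $\mu$-strongly convex, and let $\rho$ be even, $K$-Lipschitz and positive away from zero. With training residuals $\hat r_i$,*

$$
0\le U_i-\hat y-|\hat r_i|\le2\kappa^2K/\mu.
$$

**(d) Fewer programs.** *Use only $m$ indices $i$, chosen independently of the data, and replace $N$ by $m+1$ in the order statistics. Coverage remains at least $1-\alpha$, and the model still uses all the data.*

*The bounds in (a) and (c) have mirror images for $L_i$.*

For comparison, tournament-corrected rounding uses $nM$ refits and guarantees $1-2\alpha$. Part (c) gives a one-fit interval of the type in Ndiaye (2022). It also shows that the exact endpoint needs only the programs whose $|\hat r_i|$ lies within $2\kappa^2K/\mu$ of the $k$th smallest absolute residual.

## 4 Coverage and length

We now ask whether the deviance score costs anything statistically. Consider Example 0 with i.i.d. data. The distribution, the dimension and the penalty may all depend on $n$. Let $\hat f_{\mathcal D}$ be a symmetric, measurable choice of fitted model, and take $\hat y=\hat f_{\mathcal D_n}(X_N)$.

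**Assumption 2.** *The loss $\rho$ is fixed, even and positive away from zero, and $\rho'$ is 1-Lipschitz. In addition:*

1. *(Noise.) $Y=V+\varepsilon$, where $\varepsilon$ is independent of $(X,V)$ and has a fixed bounded, continuous, positive density $p$.*
2. *(Bounded test error.) $Y_{m+1}-\hat f_{\mathcal D_m}(X_{m+1})=O_P(1)$ for $m=n$ and $m=n+1$.*
3. *(No interpolation.) $1/(Y_N-\hat f_{\mathcal D_N}(X_N))=O_P(1)$.*

The variable $V$ is arbitrary, so the model may be misspecified. We assume no consistency, sparsity, strong convexity or algorithmic stability.

Let $q_n$ be the conditional $(1-\alpha)$-quantile of $|Y_N-\hat y|$ given $\mathcal D_n$. Then $\hat y\pm q_n$ is the oracle interval of constant width around the fitted model.

**Theorem 5 (Oracle length).** *Under Assumption 2, $\mathbb P(Y_N\in\widehat C\mid\mathcal D_n)\to1-\alpha$ in probability. Suppose also that one of the following holds.*

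- **(A)** *$\hat f_{\mathcal D_N}(X_N)-\hat y=o_P(1)$.*
- **(B)** *The model is linear, $f(x)=x^\top\theta$, and $X=m_n+A_n\xi$ for an arbitrary vector $m_n$ and matrix $A_n$. Here $\xi$ is symmetric about zero, has identity covariance, and satisfies the Poincaré inequality $\operatorname{Var}\phi(\xi)\le C\,\mathbb E\|\nabla\phi(\xi)\|^2$ with $C$ independent of $n$.*

*Then*

$$
U_{(k)}=\hat y+q_n+o_P(1),\qquad L_{(N-k)}=\hat y-q_n+o_P(1).
$$

*Both conclusions also hold for the interval of Proposition 4(d), provided $m\to\infty$.*

Case (B) includes all Gaussian designs, and it allows overfitting of constant order.

Some condition is needed, since training-conditional coverage can fail for full conformal prediction (Bian and Barber, 2023). For residual scores, it has been established under stability assumptions (Liang and Barber, 2025; Amann, 2025) and for ridge-penalized smooth regression in proportional dimension (Gibbs and Candès, 2025). The latter paper treats the lasso by heuristics and simulation. Theorem 5 allows every convex penalty.

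### 4.1 Near the interpolation threshold

Assumption 2 excludes least squares with $d/n\to1$. This is the regime in which uncorrected approximations fail in the simulations of Bhattacharyya et al. (2026). A direct calculation handles it.

Let $X_j\sim\mathcal N(0,\Sigma)$ with $\Sigma$ invertible, and let $Y_j=X_j^\top\beta+\varepsilon_j$ with independent $\mathcal N(0,\sigma^2)$ errors. Fit least squares with $\nu=n-d\ge1$ residual degrees of freedom. The classical prediction interval is $\hat y\pm\widehat{\mathrm{se}}\cdot t_{\nu,1-\alpha/2}$, where

$$
\widehat{\mathrm{se}}^2=\frac{\mathrm{RSS}}{\nu}\Big(1+X_N^\top\Big(\sum_{j\le n}X_jX_j^\top\Big)^{-1}X_N\Big).
$$

**Theorem 6 (Student's interval in every dimension).** *As $n\to\infty$, uniformly over $1\le d\le n-1$ and over $\beta,\Sigma,\sigma$,*

$$
\frac{U_{(k)}-\hat y}{\widehat{\mathrm{se}}\cdot t_{\nu,1-\alpha/2}}\to1,\qquad \frac{\hat y-L_{(N-k)}}{\widehat{\mathrm{se}}\cdot t_{\nu,1-\alpha/2}}\to1
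$$

*in probability.*

Distribution-free validity is thus asymptotically free even with one residual degree of freedom. In that case, holding out just two observations already leaves least squares unidentified. Efficiency results in fixed dimension are due to Burnaev and Vovk (2014) and Vovk et al. (2019).

## 5 Discussion

For convex learning, full conformal prediction needs no approximation. The deviance score reduces it to $2n$ convex programs and always gives an interval, and essentially no other local score always does so.

*Limitations and future work.* We compute full conformal prediction for the deviance score, not for the residual score. The programs depend on $X_N$ and must be solved for each test point. Tuning parameters must be fixed in advance or absorbed into the convex problem. The programs of Example 2, although convex, may be hard to solve. For nonconvex training by local search, certified bounds on (2) are generally unavailable, and the tournament correction remains the more widely applicable tool. Theorems 5 and 6 are asymptotic, and we have run no experiments.

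## A Proofs of theorems

### A.1 Proof of Theorem 1

The function $\varphi_i$ is a partial minimum of a convex function and is finite. Hence it is convex and continuous, and $I_i$ is a closed interval. Taking $v=Y_i$ gives $\varphi_i(\hat y)\le H(\mathbf Y,\hat y)=F$, so $\hat y\in I_i$. Since the minimum over $v$ is attained, $I_i$ is the projection of the stated convex set.

By (1) and (4), $y\in\widehat C$ exactly when $y$ lies outside fewer than $k$ of the $I_i$.

- For $y\ge\hat y$, this says $\#\{i:U_i<y\}<k$, that is, $y\le U_{(k)}$.
- For $y\le\hat y$, it says $\#\{i:L_i>y\}<k$, that is, $y\ge L_{(N-k)}$.

The score (3) treats the points symmetrically, so the coverage statements follow from those for (1).

For vector responses, each $I_i$ is closed and convex and contains $\hat y$. The same count applies on each ray from $\hat y$. ∎

**Extension to generalized linear models.** Replace $\rho(y-\eta)$ by a loss $\ell(y,\eta)\ge0$ that is convex in $\eta$ and quasiconvex in $y$. Suppose that $\ell(\mu(\eta),\eta)=0$ for a continuous mean function $\mu$, and that fits exist. The Poisson and gamma deviances with log link qualify, with responses treated as real numbers.

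Let $J_{-i}$ be the training objective without point $i$. Then

$$
I_i=\bigcup_{f:\ J_{-i}(f)\le F}\{y:\ \ell(y,f(X_N))\le F-J_{-i}(f)\}.
$$

Each set in the union is an interval containing $\mu(f(X_N))$. These points themselves fill an interval, because $f$ ranges over a convex set. Thus $I_i$ is an interval containing $\hat y$, and $\widehat C$ is again an interval with endpoints $L_{(N-k)}$ and $U_{(k)}$.

**Extension to nonconvex classes.** Identity (4) does not use convexity. If $y>U_{(k)}$ or $y<L_{(N-k)}$, then $y$ lies outside at least $k$ of the $I_i$. So for any model class, the interval defined through (2) contains $\widehat C$ and has coverage at least $1-\alpha$.

### A.2 Proof of Theorem 2

Since $D(h)>0$, zero does not minimize $h$. Suppose the minimizers of $h$ are negative; the other case is the mirror image. Let $a_0<0$ be the largest minimizer.

For $a_1\in(a_0,0)$, let $\lambda$ be the tangent line to $h$ at $a_1$. It has positive slope. As $a_1\downarrow a_0$, we have $\lambda(0)=h(a_1)-a_1h'(a_1)\to-D(h)$. So we can fix $a_1$ with $\lambda(0)\le-D(g)$. Define

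$$
H(v_1,\dots,v_n,y)=\max\Big\{\lambda(y),\ h(y)+\sum_{i=1}^ng(v_i)\Big\}.
$$

This function is finite and convex. Its minimum in $v_i$ is attained at a minimizer of $g$. Its minimum in $y$ is also attained: it tends to infinity on the right, and on the left it either tends to infinity or is eventually constant. It arises from Example 1 with the standard basis as covariates and penalty $R=H$.

Take all training responses equal to zero. Since $\lambda\le h$, the section of the test point at candidate $y$ is $h(y+\cdot)-h(y)$. Consider three candidates.

- At $y=a_0$, the test score is zero, so $a_0$ is accepted.
- At $y=a_1$, the test score is positive. But $H(\mathbf v,a_1)\ge\lambda(a_1)=H(\mathbf 0,a_1)$ for all $\mathbf v$, so every training score is zero. As $k\le n$, the candidate $a_1$ is rejected.
- At $y=0$, the test section is $h$, and every training section is $\max\{\lambda(0),g\}=g$.

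The conformal set is an interval and $a_0<a_1<0$, so $0$ is rejected. This requires $\sigma(h)>\sigma(g)$. ∎

### A.3 Proof of Theorem 3

Fix $i$ and write $H(v,y)$ for $H(\mathbf Y^{i\to v},y)$. A differentiable convex function is continuously differentiable, and $s_j=0$ exactly when $\partial_jH=0$. Also $t_N=s_N$ for $y\ge\hat y$, and $t_N=-s_N$ for $y\le\hat y$. It suffices to determine the sign of $t_N-t_i$ and see that it is nondecreasing in $y$.

*Case $w_i>0$.* The tangent plane at $(Y_i,\hat y)$ gives

$$
H(v,y)\ge F+w_i(v-Y_i).
$$

For $y\in I_i$, every minimizer $v$ of $H(\cdot,y)$ therefore satisfies $v\le Y_i$, and so $t_i=s_i$. Since $w_i\ne0$, we have $\varphi_i(\hat y)<F$. By convexity, $\varphi_i<F$ throughout $(L_i,U_i)$. The comparisons are then as follows.

- For $y<L_i$: $t_N=-s_N<-s_i\le t_i$.
- For $y=L_i$: $t_N=-s_N$ and $t_i=s_i=s_N$. If these vanished, $(Y_i,L_i)$ would be a critical point of $H(\cdot,\cdot)$ with value $F$, contradicting $\varphi_i(\hat y)<F$. So $t_N<t_i$.
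- For $L_i<y<U_i$: $t_N\le s_N<s_i=t_i$.
- For $y=U_i$: $t_N=s_N=s_i=t_i$.
- For $y>U_i$: $t_N=s_N>s_i\ge t_i$.

Thus $\operatorname{sign}(t_N-t_i)=\operatorname{sign}(y-U_i)$. The case $w_i<0$ is the mirror image and gives $\operatorname{sign}(y-L_i)$.

*Case $w_i=0$.* Now $(Y_i,\hat y)$ minimizes $H(\cdot,\cdot)$, so $\varphi_i\ge F$ and $s_N\ge s_i$ everywhere. Hence $t_N-t_i$ is nonnegative to the right of $\hat y$ and nonpositive to its left.

Suppose it vanishes at some $y>\hat y$. Then $y\in I_i$, so $s_N=s_i$ on $[\hat y,y]$. The part of this segment where $s_N>0$ is either empty or an interval ending at $y$. On that part $\partial_iH$ is continuous and nonzero, so it is positive, as it is at $y$. Therefore $t_N=t_i$ on all of $[\hat y,y]$. The same argument applies on the left, so the sign is nondecreasing. ∎

### A.4 Proof of Theorem 5

For a dataset $\mathcal D$, let $J_{\mathcal D}$ be its training objective. For $z=(x,y)$ define

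$$
\Delta_{\mathcal D}(z)=\min J_{\mathcal D\cup\{z\}}-\min J_{\mathcal D},\qquad g_{\mathcal D}(z)=\rho'\big(y-\hat f_{\mathcal D\cup\{z\}}(x)\big).
$$

Scores $s_j$ are evaluated at the observed responses, so $s_N=\Delta_{\mathcal D_n}(Z_N)$. Plugging each fit into the other objective gives

$$
\rho\big(y-\hat f_{\mathcal D\cup\{z\}}(x)\big)\le\Delta_{\mathcal D}(z)\le\rho\big(y-\hat f_{\mathcal D}(x)\big).\tag{5}
$$

**Step 1: A deterministic inequality.** For a dataset of any size, let $w$ be the vector of values of $\rho'$ at the residuals. Using the fit for $\mathbf y$ as a trial fit for $\mathbf y'$ shows that

$$
H(\mathbf y')\le H(\mathbf y)+\langle w,\mathbf y'-\mathbf y\rangle+\tfrac12\|\mathbf y'-\mathbf y\|^2.
$$

For convex $H$, this implies that $\nabla H(\mathbf y)=w$, that $\nabla H$ is 1-Lipschitz, and that

$$
\tfrac12\|\nabla H(\mathbf y)-\nabla H(\mathbf y')\|^2\le H(\mathbf y)-H(\mathbf y')-\langle\nabla H(\mathbf y'),\mathbf y-\mathbf y'\rangle
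$$

(Nesterov, 2004, Theorem 2.1.5). In particular, $g_{\mathcal D}(x,\cdot)$ is the derivative of $\Delta_{\mathcal D}(x,\cdot)$. It is nondecreasing and 1-Lipschitz, and it vanishes at $\hat f_{\mathcal D}(x)$.

Let $\mathbf y'$ replace $y_j$ by its leave-one-out prediction. The fit without point $j$ is then optimal for $\mathbf y'$, and $\partial_jH(\mathbf y')=0$. Writing $w^{-j}$ for the values of $\rho'$ at the residuals of that fit, we obtain

$$
\sum_{i\ne j}(w_i-w_i^{-j})^2\le2s_j.\tag{6}
$$

**Step 2: Adding one training point has little effect.** Let $Z=(X,Y)=Z_{n+2}$ be a further independent point. Put $g=g_{\mathcal D_n}(X,\cdot)$ and $\tilde g=g_{\mathcal D_N}(X,\cdot)$. We claim that

$$
\Delta_{\mathcal D_N}(Z)-\Delta_{\mathcal D_n}(Z)=o_P(1),\qquad \hat f_{\mathcal D_N}(X)-\hat f_{\mathcal D_n}(X)=o_P(1).\tag{7}
$$

Apply (6) to all $n+2$ points with $j=N$. Call the deviance on the right side $S$. It is $O_P(1)$ by (5) and Assumption 2.2. The $n+1$ summands are exchangeable jointly with $S$, and one of them is $(\tilde g(Y)-g(Y))^2$. Hence

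$$
\mathbb P\big(|\tilde g(Y)-g(Y)|>\eta,\ S\le B\big)\le\frac{2B}{(n+1)\eta^2},
$$

and so $\tilde g(Y)-g(Y)=o_P(1)$. Also, $1/g(Y)=O_P(1)$ by Assumption 2.3.

The functions $g$ and $\tilde g$ do not depend on the noise $\varepsilon$ in $Y$. For fixed $t$, replacing $Y$ by $Y+t$ multiplies the joint law by $p(\varepsilon-t)/p(\varepsilon)$. This is an integrable variable whose law does not depend on $n$. It follows that $o_P(1)$ and $O_P(1)$ statements survive the replacement. Combining this with the Lipschitz property on a finite grid gives, for all fixed $B$ and $t$,

$$
\sup_{|u|\le B}|\tilde g(Y+u)-g(Y+u)|=o_P(1),\qquad 1/g(Y+t)=O_P(1).\tag{8}
$$

Work on the event that both predictions at $X$ lie within $B$ of $Y$. By Assumption 2.2, its probability is close to one for large $B$. On this event,

$$
\Delta_{\mathcal D_n}(Z)=\max_{|u|\le B}\int_{Y+u}^{Y}g,
$$

and likewise for $\tilde g$. This proves the first part of (7).

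For the second part, fix $\delta>0$. By (8), with probability tending to one, $g$ and $\tilde g$ have the same nonzero sign at each point $Y+l\delta$ with $l\in\mathbb Z$ and $|l\delta|\le B+\delta$. Both functions are nondecreasing, so their zeros lie between the same two consecutive points. The two predictions therefore differ by at most $\delta$.

**Step 3: Anticoncentration.** Let $G_n$ be the distribution function of $s_N$ given $\mathcal D_n$, and put

$$
a_n(\eta)=\sup_s\mathbb P(|s_N-s|\le\eta\mid\mathcal D_n).
$$

The set of $y$ with $|g(y)|\ge c$ and $|\Delta_{\mathcal D_n}(X,y)-s|\le\eta$ has length at most $4\eta/c$. The conditional density of $Y$ is at most $\|p\|_\infty$. So

$$
a_n(\eta)\le\mathbb P(|g(Y)|<c\mid\mathcal D_n)+4\eta\|p\|_\infty/c.
$$

Since $1/g(Y)=O_P(1)$, we conclude that

$$
\lim_{\eta\downarrow0}\ \limsup_n\ \mathbb E\,a_n(\eta)=0.\tag{9}
$$

**Step 4: Training-conditional coverage.** We use a standard second-moment argument for leave-one-out averages (cf. Bousquet and Elisseeff, 2002; Steinberger and Leeb, 2023). Fix a Lipschitz function $\psi:\mathbb R\to[0,1]$. Put $\Psi(\mathcal D)=\mathbb E_Z\psi(\Delta_{\mathcal D}(Z))$ and

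$$
\zeta_i=\psi(s_i)-\Psi(\mathcal D_N\setminus\{Z_i\}).
$$

Replacing a training point by an independent copy amounts to one addition and one deletion. By (7), this changes both $\psi(\Delta_{\mathcal D}(Z))$ and $\Psi(\mathcal D)$ by $o(1)$ in $L^1$.

Let $\zeta_1'$ be $\zeta_1$ with $Z_2$ replaced in this way. Integrating over $Z_2$ gives $\mathbb E\zeta_1'\zeta_2=0$, so $\mathbb E\zeta_1\zeta_2\to0$. The average of the $\zeta_i$ therefore tends to zero in $L^2$. Also $\Psi(\mathcal D_N\setminus\{Z_i\})-\Psi(\mathcal D_n)\to0$ in $L^1$, uniformly in $i$. Thus

$$
\frac1N\sum_{i\le N}\psi(s_i)-\int\psi\,dG_n=o_P(1).\tag{10}
$$

The number of scores enters only here, and it only needs to tend to infinity. So the proof also covers Proposition 4(d).

Let $\widehat G$ be the empirical distribution function of the scores. Bracket the indicators $\mathbf 1\{\cdot\le s\}$, $0\le s\le B$, by finitely many ramp functions of width $\eta$. Then (9), (10) and the tightness of $s_N$ give $\sup_s|\widehat G(s)-G_n(s)|=o_P(1)$.

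The largest atom of $G_n$ is $a_n(0)=o_P(1)$. Hence $\widehat G(s_N-)=G_n(s_N)+o_P(1)$, and given $\mathcal D_n$ the distribution function of $G_n(s_N)$ is within $a_n(0)$ of the uniform one. Coverage means $\widehat G(s_N-)<k/N$. Therefore, with probability tending to one,

$$
Y_N\in\widehat C\iff G_n(s_N)\le1-\alpha.\tag{11}
$$

This proves the first claim of the theorem.

**Step 5: The score is asymptotically a function of the test error.** Put $r_N=Y_N-\hat y$. We show that

$$
s_N=\tau_n(|r_N|)+o_P(1)\tag{12}
$$

for a nondecreasing function $\tau_n$ that depends only on $\mathcal D_n$. In case (A), this follows from (5) with $\tau_n=\rho$.

In case (B), write $\hat\theta$ for the coefficients fitted on $\mathcal D_n$, and $\hat\theta+\hat b$ for those fitted on $\mathcal D_N$. Define

$$
\|b\|_X^2=\mathbb E(X^\top b)^2=(m_n^\top b)^2+\|A_n^\top b\|^2.
$$

Applying the Poincaré inequality to $(a^\top\xi)^2$ gives $\mathbb E(a^\top\xi)^4\le(1+4C)\|a\|^4$. By the Paley–Zygmund inequality, there is then a constant $c>0$ with $\mathbb P(|X^\top b|\ge\|b\|_X/2)\ge c$ for every $b$.

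The point $X$ in (7) is independent of $\hat b$, so (7) forces $\|\hat b\|_X=o_P(1)$. Choose constants $\delta_n\to0$ with $\mathbb P(\|\hat b\|_X>\delta_n)\to0$, and define

$$
T(x,r)=\inf_{\|b\|_X\le\delta_n}\Big[2\big(J_{\mathcal D_n}(\hat\theta+b)-F\big)+2\rho(r-x^\top b)\Big]^{1/2}.
$$

With probability tending to one, $2s_N=T(X_N,r_N)^2$. We record three properties of $T$.

- Since $\rho\ge0$ and $\rho'$ is 1-Lipschitz, $(\rho')^2\le2\rho$, so $\sqrt{2\rho}$ is 1-Lipschitz. Hence $T(m_n+A_n\xi,r)$ is 1-Lipschitz in $r$ and $\delta_n$-Lipschitz in $\xi$.
- The function $T^2$ is convex in $r$ and vanishes at $r=0$. So $T$ is nondecreasing for $r\ge0$.
- Since $\rho$ is even, $|T(2m_n-x,-r)-T(x,r)|\le2\delta_n$.

Let $\bar T(r)=\mathbb E[T(X_N,r)\mid\mathcal D_n]$. The first property and the Poincaré inequality give $\operatorname{Var}(T(X_N,r)\mid\mathcal D_n)\le C\delta_n^2$ for each $r$. Using a finite grid,

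$$
\sup_{|r|\le B}|T(X_N,r)-\bar T(r)|=o_P(1).
$$

The third property and the symmetry of $\xi$ give $|\bar T(r)-\bar T(-r)|\le2\delta_n$. Since $r_N=O_P(1)$ and $0\le T(x,r)\le|r|$, statement (12) holds with $\tau_n=\bar T^2/2$.

**Step 6: The endpoints.** By (12) and (9), the events $\{|r_N|\le q_n\}$ and $\{s_N\le\tau_n(q_n)\}$ agree with probability tending to one. The first has conditional probability exactly $1-\alpha$, because $r_N$ has a density.

Given $\mathcal D_n$, the events $\{s_N\le\tau_n(q_n)\}$ and $\{G_n(s_N)\le1-\alpha\}$ are nested. Both have conditional probability $1-\alpha+o_P(1)$, so they also agree with probability tending to one. By (11),

$$
\mathbb P\big(Y_N\in\widehat C\,\triangle\,[\hat y-q_n,\hat y+q_n]\big)\to0.\tag{13}
$$

Both $q_n$ and $V_N-\hat y$ are $O_P(1)$. Suppose both are at most $B$ in absolute value. Then, given $(\mathcal D_n,X_N,V_N)$, the density of $Y_N$ is at least some $c_B>0$ within distance $B+1$ of $\hat y$.

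By Theorem 1, both sets in (13) are intervals containing $\hat y$. If corresponding endpoints differ by more than $\eta\in(0,1)$, their symmetric difference contains an interval of length $\eta$ in this window. It then has conditional probability at least $c_B\eta$. By (13), this happens with probability tending to zero. ∎

### A.5 Proof of Theorem 6

Let $P$ project onto the orthogonal complement of the column space of the $N\times d$ design. It is a uniformly distributed projection of rank $\nu+1$, and $H(\mathbf y)=\mathbf y^\top P\mathbf y/2$. With unit vectors $a_j=P\mathbf e_j/\sqrt{P_{jj}}$, the scores are $s_j=\langle a_j,\mathbf y\rangle^2/2$.

The vector $w=P(\mathbf Y,\hat y)$ consists of the training residuals followed by a zero. We have

$$
P(\mathbf Y,y)=w+ta_N,\qquad t=\sqrt{P_{NN}}\,(y-\hat y),\qquad \widehat{\mathrm{se}}=\frac{\|w\|}{\sqrt{\nu P_{NN}}}.
$$

Given the covariates, $w/\|w\|$ is uniform on the unit sphere of the $\nu$-dimensional space $\operatorname{range}(P)\cap a_N^\perp$.

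Put $c_i=\langle a_i,a_N\rangle$ and $b_i=\sqrt\nu\,\langle a_i,w\rangle/\|w\|$. Almost surely $|c_i|<1$. The set $I_i$ is given by $|t|\le|\langle a_i,w\rangle+c_it|$. So its endpoints are $\hat y+\widehat{\mathrm{se}}\cdot T_i^\pm$, where

$$
T_i^+=\frac{b_i}{1-c_i},\qquad T_i^-=-\frac{b_i}{1+c_i}.
$$

These two numbers have opposite signs. The pairs $(T_i^+,T_i^-)$ are exchangeable in $i$, and their law depends only on $n$ and $d$. By passing to subsequences, it suffices to treat two cases.

*Case 1: $\nu$ is fixed.* Write $P=G(G^\top G)^{-1}G^\top$ in distribution, where $G$ is an $N\times(\nu+1)$ standard Gaussian matrix. Identify $\operatorname{range}(P)$ isometrically with $\mathbb R^{\nu+1}$, so that $a_j$ is the direction of $(G^\top G)^{-1/2}G_j$.

Since $G^\top G/N\to I$, the vectors $a_1,a_2,a_N$ converge in law to independent uniform points on the sphere. Thus $(c_i,b_i/\sqrt\nu)$, $i=1,2$, converge to independent copies of the first two coordinates of a uniform point $(u_0,\dots,u_\nu)$ on that sphere.

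The stereographic image $v=(u_1,\dots,u_\nu)/(1-u_0)$ has density proportional to $(1+\|v\|^2)^{-\nu}$ on $\mathbb R^\nu$. So $\sqrt\nu\,v$ is multivariate $t$ with $\nu$ degrees of freedom. Hence $T_i^+$ converges in law to $t_\nu$, and by symmetry so does $T_i^-$.

*Case 2: $\nu\to\infty$.* The entry $P_{jj}$ has the $\mathrm{Beta}((\nu+1)/2,d/2)$ law, so $NP_{jj}/(\nu+1)\to1$ in probability. From $\sum_jP_{ij}^2=P_{ii}$ and symmetry, $\mathbb E[\langle a_i,a_j\rangle^2P_{jj}]\le1/n$ for $i\ne j$. Therefore $\langle a_i,a_j\rangle\to0$ in probability. It follows that $c_1,c_2\to0$, and that $(b_1,b_2)$ converges in law to a pair of independent standard normal variables.

In both cases, $\max(T_i^+,T_i^-)$ for $i=1,2$ converge to independent copies of $|t_\nu|$, with $t_\infty$ standard normal. This uses the fact that exactly one of $T_i^\pm$ is positive. By exchangeability and Chebyshev's inequality, the empirical distribution function of the $n$ maxima converges pointwise in probability to that of $|t_\nu|$.

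That limit is continuous and strictly increasing on $[0,\infty)$. So the $k$th order statistic converges to $t_{\nu,1-\alpha/2}$. The same argument applies to $-\min(T_i^+,T_i^-)$, and Theorem 1 completes the proof. ∎

## B Computational details: proof of Proposition 4

Order statistics are monotone, so $[\bar L_{(N-k)},\bar U_{(k)}]$ contains $\widehat C$. This proves the first claim.

**(a)** If $y\in I_i$, there is a $v$ with $H(\mathbf Y^{i\to v},y)\le\bar F$. Since $u_i=0$, Fenchel's inequality gives

$$
\sum_{j\le n}u_jY_j+u_Ny\le H^*(u)+\bar F,
$$

which is the first bound. The second follows from $F\ge\varphi_i(y')\ge\varphi_i(y)+g(y'-y)$ for $y'\in I_i$.

In Example 0, $H^*(u)=\sum_j\rho^*(u_j)+\sup_f\{\sum_ju_jf(X_j)-R(f)\}$, and the objective value of any model can serve as $\bar F$.

**(b)** Let $\bar U_i$ be the smallest grid point strictly above $U_i$, or $+\infty$ if there is none. For a grid point $y$, we have $\bar U_i\le y$ exactly when $y>\hat y$ and $\varphi_i(y)>F$.

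Bisection therefore finds one $\bar U_i$ in $O(\log M)$ refits. Two refits decide whether another $\bar U_j$ is smaller than, equal to or larger than it. Randomized quickselect finds $\bar U_{(k)}$ with $O(\log n)$ pivots and $O(n)$ comparisons in expectation. The lower endpoint is handled in the same way.

**(c)** The pair $(\hat\theta,|\hat r_i|)$ is feasible in (2), which gives the lower bound.

For any feasible $(\theta,r)$, put $t=\|\theta-\hat\theta\|$. By strong convexity, the full training objective at $\theta$ is at least $F+\mu t^2/2$. Subtracting the constraint in (2) gives

$$
\rho(r)+\mu t^2/2\le\rho(Y_i-X_i^\top\theta)\le\rho(|\hat r_i|+\kappa t).
$$

Since $\rho$ is even, strictly increasing on $[0,\infty)$ and $K$-Lipschitz, it follows that $|r|\le|\hat r_i|+\kappa t-\mu t^2/(2K)$. Hence

$$
X_N^\top\theta+r\le\hat y+|\hat r_i|+2\kappa t-\frac{\mu t^2}{2K}\le\hat y+|\hat r_i|+\frac{2\kappa^2K}{\mu}.
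$$

**(d)** The $m$ selected scores and $s_N$ are exchangeable. The count in Appendix A.1 and the coverage guarantee for (1) apply to these $m+1$ scores. ∎
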